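\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*), itemsep=.5ex, leftmargin=6ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}

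\begin{document}

\title{Multiplicities and the Glauberman--Isaacs correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $A$ act coprimely on a finite group $G$ and let $H$ be an $A$-invariant subgroup. We prove that $[\chi_H,\theta]\geq[(\chi^*)_{\Cen_H(A)},\theta^*]$ for all $A$-invariant irreducible characters $\chi$ of $G$ and $\theta$ of $H$, where $*$ denotes the Glauberman--Isaacs correspondence. The analogous inequality holds for products of characters. No solvability hypothesis is placed on $A$.
\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}
% ----------------------------------------------------------------

Suppose that a finite group $A$ acts by automorphisms on a finite group $G$ of coprime order. There is then a canonical bijection $\chi\mapsto\chi^*$ from the set $\Irr_A(G)$ of $A$-invariant irreducible characters of $G$ onto $\Irr(\Cen_G(A))$. It was constructed by Glauberman \cite{Gl68} for solvable $A$ and, in a quite different way, by Isaacs \cite{Is73} for $G$ of odd order. By the Odd Order Theorem one of the two constructions always applies, and Wolf \cite{W78} showed that they agree when both do. The properties of this bijection are still being worked out: see \cite{Ge} for degrees, \cite{Hou} for zeros and \cite{FW} for Brauer characters.

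This paper is about its behaviour under restriction to an $A$-invariant subgroup. The basic result here is due to Isaacs and Navarro.

\begin{theorem*}[\cite{IN}]
Let $A$ act coprimely on $G$, let $H\leq G$ be $A$-invariant, and let $\chi\in\Irr_A(G)$ and $\theta\in\Irr_A(H)$. If $\theta^G=\chi$ then $(\theta^*)^{\Cen_G(A)}=\chi^*$. If $\chi_H=\theta$ then $(\chi^*)_{\Cen_H(A)}=\theta^*$.
\end{theorem*}

For arbitrary $\chi$ and $\theta$ one asks whether the multiplicity of $\theta$ in $\chi_H$ is at least the multiplicity of $\theta^*$ in the restriction of $\chi^*$. This belongs to the circle of problems on coprime action raised by Navarro \cite{N94}; see also \cite{N23}.\footnote{The attributions to \cite{N94}, \cite{N23} and \cite{W79} are made from memory. No proof below depends on these three papers.} For solvable $A$ a positive answer follows quickly from Glauberman's character formula: when $A$ is cyclic, the second multiplicity is the absolute value of the trace of a generator of $A$ on a space whose dimension is the first. Isaacs' construction provides no such formula, and as far as we know the question has remained open for non-solvable $A$. We answer it in general.

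\begin{theoremA}
Let $A$ act coprimely on $G$ and let $H$ be an $A$-invariant subgroup of $G$. Then
\[ [\chi_H,\theta]\ \geq\ [(\chi^*)_{\Cen_H(A)},\theta^*] \]
for all $\chi\in\Irr_A(G)$ and $\theta\in\Irr_A(H)$. More generally, for $\chi_1,\dots,\chi_k\in\Irr_A(G)$ we have
\[ [(\chi_1\cdots\chi_k)_H,\theta]\ \geq\ [(\chi_1^*\cdots\chi_k^*)_{\Cen_H(A)},\theta^*]. \]
\end{theoremA}

In particular, $\theta$ lies under $\chi$ whenever $\theta^*$ lies under $\chi^*$. Taking $H=G$ and $k=2$, we see that every structure constant of the character ring of $\Cen_G(A)$ is bounded by the corresponding structure constant for $G$.

The first step of the proof is a trace formula $\chi^*(c)=\tr(c\,t_A)$ for Isaacs' correspondence. The operator $t_A$ is assembled from parity operators of Weil representations. It makes sense on a class of modules, called \emph{models}, which is closed under restriction, induction, tensor products and tensor induction. This allows an induction on $|H||A|$ in which $G$ plays no role. We use the Odd Order Theorem, the Brauer--Suzuki theorem and the determination of the simple groups of order prime to $3$, but not the full classification of the finite simple groups.

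Section~\ref{sec:prelim} collects what we need about the correspondence and about Heisenberg groups. Models are introduced in Section~\ref{sec:models}, where we prove the trace formula and show that tensor induction twists it by a Galois automorphism. Section~\ref{sec:quasi} treats by an estimate the one configuration which the induction does not reach. The induction is carried out in Section~\ref{sec:ineq}, and Theorem~A is deduced in Section~\ref{sec:main}.

% ----------------------------------------------------------------
\section{Notation, definitions and preliminary results}\label{sec:prelim}
% ----------------------------------------------------------------

\subsection{Notation}
Our notation for characters is that of \cite{Is76}. We allow $0$ as a character and write $\alpha\leq\beta$ if $\beta-\alpha$ is a character. If $B$ acts coprimely on $H$, the correspondent of $\theta\in\Irr_B(H)$ is denoted by $\theta^{*B}$. For a character $\rho$ of $H$ we put
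\[ \rho^{\sharp B}=\sum_{\theta\in\Irr_B(H)}[\rho,\theta]\,\theta^{*B}. \]
The letter $B$ is omitted when $B=A$. Fixed points on a module $E$ are written $E^B$.

Standard facts on coprime action are used freely. Among them is Glauberman's lemma \cite[13.8, 13.9]{Is76}: if $H\rtimes B$ acts on a set on which $H$ is transitive, then the fixed points of $B$ form one non-empty $\Cen_H(B)$-orbit.

\subsection{The Glauberman--Isaacs correspondence}
Let $A$ act coprimely on $G$, let $C=\Cen_G(A)$ and let $\chi\in\Irr_A(G)$. The correspondence commutes with complex conjugation and has the following properties.
\begin{enumerate}[label=(C\arabic*), leftmargin=8ex]
\item If $A=\langle a\rangle$ and $\tilde\chi$ extends $\chi$ to $G\rtimes A$, then there is a root of unity $\varepsilon$ such that $\tilde\chi(ca)=\varepsilon\chi^*(c)$ for all $c\in C$ \cite[13.6, 13.14]{Is76}.
\item If $B\lhd A$, then $\chi^{*B}$ is $A/B$-invariant and $\chi^*=(\chi^{*B})^{*A/B}$ \cite{Gl68,W78}.
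\item If $|G|$ is odd and $[G,A]'\leq C$, then $\chi^*$ is the unique irreducible constituent of $\chi_C$ of odd multiplicity \cite[Section 10]{Is73}.
\item The correspondence respects irreducible induction and irreducible restriction, in the sense of the theorem of \cite{IN} quoted in the introduction.
\end{enumerate}

The following well known observation is what makes the solvable case work.

\begin{lemma}\label{lem:cyclic}
Let $\langle a\rangle$ act coprimely on $H$, let $C=\Cen_H(a)$ and let $\varphi$ be a character of $H\rtimes\langle a\rangle$. Then
\[ \Big|\frac1{|C|}\sum_{c\in C}\varphi(ca)\Big|\leq[\varphi_H,1_H]. \]
\end{lemma}

\begin{proof}
If $(ca)^h=(c'a)^{h'}$ with $c,c'\in C$ and $h,h'\in H$, then $a^h=a^{h'}$ by coprimality. So the non-empty fibres of the map $C\times H\to Ha$, $(c,h)\mapsto(ca)^h$, have size $|C|$, and the map is onto. The average in the statement is therefore the average of $\varphi$ over $Ha$. This is the trace of $a$ on the $H$-fixed vectors of a module affording $\varphi$.
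\end{proof}

\subsection{Heisenberg systems}
The material of this subsection is standard in the theory of fully ramified characters and Weil representations; see \cite{Is73,Ho,Ger}.

\begin{definition}
A \emph{Heisenberg system} is a finite dimensional complex vector space $V\neq0$ with an irreducible subgroup $\mH\leq\GL(V)$ containing the scalars, such that $E=\mH/\C^\times$ is a finite abelian group of odd order.
\end{definition}

We write $E$ additively. Commutators in $\mH$ define a non-degenerate alternating bicharacter $\langle\ ,\ \rangle$ on $E$. Its values have unique square roots of odd order. A set of representatives of $E$ in $\mH$ is a basis of $\End(V)$ in which every non-scalar element has trace $0$. In particular $\dim V=|E|^{1/2}$. Let $N(\mH)$ be the normaliser of $\mH$ in $\GL(V)$; it acts on $E$ by isometries. A tensor product of Heisenberg systems is again one, and its group $E$ is the orthogonal sum of those of the factors.

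\begin{lemma}\label{lem:basic}
Let $(V,\mH)$ be a Heisenberg system and let $g\in N(\mH)$.
\begin{enumerate}
\item If $g$ acts trivially on $E$, then $g\in\mH$.
\item If $g$ has finite order, then $|\tr g|^2\leq|E^g|$.
\item If $E=E_1\perp\dots\perp E_k$, then $V$ is a tensor product of Heisenberg systems $V_i$ with groups $E_i$. If $g$ stabilises each $E_i$, then $g=g_1\otimes\dots\otimes g_k$, with the $g_i$ unique up to scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), commutation with $g$ is a linear character of $E$, so it agrees with commutation with an element of $\mH$. Now apply Schur's lemma. For (b), compute the trace of conjugation by $g$ on $\End(V)$ in the basis above. In (c), the preimages of the $E_i$ span commuting full matrix algebras which generate $\End(V)$, and $g$ normalises each of them.
\end{proof}

A \emph{symmetric section} on a subgroup $D\leq E$ is a choice of representatives $s\colon D\to\mH$ such that
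\[ s(e)s(f)=\langle e,f\rangle^{1/2}s(e+f)\qquad(e,f\in D). \]
Such sections exist, because a symmetric $2$-cocycle on $D$ with values in $\C^\times$ is a coboundary. They are permuted regularly by $\Irr(D)$. An element $g\in N(\mH)$ stabilising $D$ \emph{fixes} $s$ if $gs(e)g^{-1}=s(ge)$ for all $e\in D$. If a finite group $B$ of order prime to $|D|$ acts on $V$ through $N(\mH)$, stabilises $D$ and satisfies $D^B=0$, then by Glauberman's lemma it fixes exactly one symmetric section on $D$.

If $D$ is non-degenerate, the \emph{parity operator} of $s$ is
\[ t=|D|^{-1/2}\sum_{e\in D}s(e). \]
Direct calculation gives $t^2=1$ and $ts(e)t=s(-e)$ for $e\in D$. When $D=E$ we also have $\tr t=1$.

\begin{lemma}\label{lem:lift}
Let $s$ be a symmetric section on $E$ with parity operator $t$. Suppose that a finite group $K$ acts projectively on $V$, normalising $\mH$ and fixing $s$. Then the action lifts to a linear one. If $|K|$ is odd, the lift can be chosen so that $\tr(gt)=1$ for all $g\in K$, and its character is then $1_K+2\Delta$ for some character $\Delta$.
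\end{lemma}

\begin{proof}
The operators in question commute with $t$, whose eigenspaces satisfy $\dim V_+=\dim V_-+1$. So every element of $K$ has a unique lift with equal determinants on $V_+$ and $V_-$, and these lifts form a representation. Let $\psi_\pm$ be the character of $V_\pm$ and put $\delta=\psi_+-\psi_-$, so that $\delta(g)=\tr(gt)$.

If $g$ has odd order then $-g$ has no non-zero fixed point on $E$, and so $|\delta(g)|\leq1$ by Lemma~\ref{lem:basic}(b). For $|K|$ odd we thus have $[\delta,\delta]\leq1=\delta(1)$, so $\delta$ is a linear character. After multiplying the representation by $\delta^{-1}$ we have $\psi_+=1_K+\psi_-$.
\end{proof}

\begin{definition}\label{def:t}
Let a finite group $B$ of order prime to $|E|$ act linearly on $V$, normalising $\mH$. Then $E=E^B\perp[E,B]$. We denote by $t_B$ the parity operator of the unique $B$-fixed symmetric section on $[E,B]$.
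\end{definition}

We have $\tr t_B=|E^B|^{1/2}$. By uniqueness, $t_B$ is preserved by $B$-equivariant isomorphisms of Heisenberg systems, and on a tensor product it is the tensor product of the operators $t_B$ of the factors.

\begin{lemma}\label{lem:sigma}
In the situation of Definition~\ref{def:t}, let a group $C$ of odd order act linearly on $V$, normalising $\mH$ and commuting with $B$. Write $V=V_0\otimes V'$ according to $E=E^B\perp[E,B]$, so that $t_B=1\otimes t'$. Then there are representations $c\mapsto c_0$ and $c\mapsto c'$ of $C$ such that $c$ acts as $c_0\otimes c'$ and $\tr(c't')=1$. Hence $\sigma(c)=\tr(ct_B)$ is the character of $V_0$, and the character of $V$ is $\sigma(1_C+2\Delta)$ for some character $\Delta$.
\end{lemma}

\begin{proof}
The group $C$ stabilises both summands of $E$ and fixes the $B$-fixed section on $[E,B]$. Apply Lemma~\ref{lem:basic}(c), and normalise the second factors by Lemma~\ref{lem:lift}.
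\end{proof}

% ----------------------------------------------------------------
\section{Models for characters of groups of odd order}\label{sec:models}
% ----------------------------------------------------------------

Throughout this section $\Gamma$ is a finite group with a normal Hall subgroup $H$ of odd order. A subgroup $B\leq\Gamma$ is called \emph{coprime} if $(|B|,|H|)=1$.

\begin{definition}
A \emph{model} for $(\Gamma,H)$ is a finite dimensional $\C\Gamma$-module $V$ together with a decomposition $V=\bigoplus_{x\in X}V_x$ into Heisenberg systems $(V_x,\mH_x)$, such that $\Gamma$ permutes these systems and each $E_x=\mH_x/\C^\times$ has order prime to $|\Gamma:H|$. The model is \emph{elementary} if $|X|=1$.

We write $\rho_V$ for the character of $H$ afforded by $V$. For a coprime subgroup $B$, let $t_B\in\End(V)$ act on $V_x$ as in Definition~\ref{def:t} if $B$ fixes $x$, and as $0$ otherwise. We put
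\[ \sigma^B_V(c)=\tr(c\,t_B)\qquad(c\in\Cen_H(B)). \]
\end{definition}

The operator $t_B$ commutes with $\Cen_H(B)$ and satisfies $t_B^3=t_B$. Each $V_x$ is an elementary model for $(\Gamma_x,H_x)$, and
\begin{equation}\label{eq:ind}
\sigma_V^B=\sum_x(\sigma^B_{V_x})^{\Cen_H(B)},
\end{equation}
where $x$ runs over representatives of the $\Cen_H(B)$-orbits on $X^B$. So $\sigma^B_V$ is a character by Lemma~\ref{lem:sigma}. Models may be restricted to subgroups and tensored, and we have $\rho_{V\otimes W}=\rho_V\rho_W$ and $\sigma^B_{V\otimes W}=\sigma^B_V\sigma^B_W$. A one dimensional module is a model with $E=0$.

\subsection{Irreducible characters}

\begin{notation}\label{not:hat}
Let $V$ be an elementary model and put $\mH_0=\{g\in\mH\mid g^{|E|}=1\}$. If $s$ is a symmetric section on $E$, then $\mH_0$ consists of the products of the $s(e)$ with the $|E|$th roots of unity. So $\mH_0$ is an irreducible $\Gamma$-invariant subgroup of order $|E|^2$. We set $\hat\Gamma=\mH_0\rtimes\Gamma$ and $\hat H=\mH_0\rtimes H$. Then $V$ is an elementary model for $(\hat\Gamma,\hat H)$, and it affords an irreducible character $\hat\chi$ of $\hat H$.
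\end{notation}

\begin{proposition}\label{prop:trace}
Let $V$ be a model for which $\chi=\rho_V$ is irreducible. Then $\sigma_V^B=\chi^{*B}$ for every coprime subgroup $B$.
\end{proposition}

\begin{proof}
The group $H$ is transitive on $X$, so $X^B$ is a single $\Cen_H(B)$-orbit. For $x\in X^B$ the character $\rho_{V_x}$ of $H_x$ is $B$-invariant and induces $\chi$. By \eqref{eq:ind} and (C4) we may therefore assume that $V$ is elementary.

Put $K=\mH_0\rtimes\Cen_H(B)$ and $\hat C=\Cen_{\hat H}(B)=\Cen_K(B)$. The character $\hat\chi$ restricts irreducibly to both $H$ and $K$. By (C4), $\chi^{*B}$ is the restriction to $\Cen_H(B)$ of $\hat\chi^{*B}=(\hat\chi_K)^{*B}$.

Let $\hat\sigma(c)=\tr(ct_B)$ for $c\in\hat C$. By Lemma~\ref{lem:sigma}, $\hat\sigma$ is the character of $V_0$ and $\hat\chi_{\hat C}=\hat\sigma+2\hat\sigma\Delta$. As $\Cen_{\mH_0}(B)$ maps onto $E^B$, it acts irreducibly on $V_0$. Thus $\hat\sigma$ is an irreducible constituent of $\hat\chi_{\hat C}$ of odd multiplicity. Finally $[K,B]\leq\mH_0$, so $[K,B]'$ consists of scalars and lies in $\hat C$. By (C3) we conclude that $(\hat\chi_K)^{*B}=\hat\sigma$.
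\end{proof}

The existence of models comes from the classical tensor decomposition of primitive linear groups.

\begin{lemma}\label{lem:primitive}
Let $K\leq\PGL(W)$ be a finite primitive group with an irreducible normal subgroup $U$ of odd order. Then $W$ carries a Heisenberg system normalised by $K$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. If $U=1$ then $\dim W=1$. Otherwise let $M\leq U$ be a minimal normal subgroup of $K$, which is abelian, and let $\tilde M$ be its preimage in $\GL(W)$. The common eigenspaces of the centre of $\tilde M$ are permuted by $K$, so this centre consists of scalars. Hence $\tilde M$ spans a full matrix algebra, and $W=W_1\otimes W_2$, where $(W_1,\tilde M)$ is a Heisenberg system of dimension greater than $1$. The group $K$ acts projectively on both factors. On $W_2$ it is primitive and $U$ is irreducible. By induction $W_2$ carries an invariant system, and we take the tensor product.
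\end{proof}

\begin{proposition}\label{prop:standard}
Let $\rho$ be a $\Gamma$-invariant character of $H$. There is a model $V$ with $\rho_V=\rho$ such that
\begin{enumerate}
\item $\sigma^B_V=\rho^{\sharp B}$ for every coprime subgroup $B$;
\item every $|E_x|$ divides $|H|^2$;
\item if $\Gamma$ fixes $x\in X$, then every abelian normal subgroup of $\Gamma$ acts on $V_x$ by scalars.
\end{enumerate}
\end{proposition}

We call such a model a \emph{standard model} for $\rho$.

\begin{proof}
First let $\rho$ be irreducible. It extends to $\Gamma$ by \cite[8.16]{Is76}. Write a module $V$ affording an extension as the module induced from a primitive module $V_x$ of a subgroup $\Gamma_x$. Since $H$ is irreducible on $V$, the normal subgroup $H_x$ of $\Gamma_x$ is irreducible on $V_x$. In particular $\dim V_x$ divides $|H|$. Lemma~\ref{lem:primitive} gives a $\Gamma_x$-invariant Heisenberg system on $V_x$, which we transport to the other summands. This is a model satisfying (b), and (a) holds by Proposition~\ref{prop:trace}. If $\Gamma$ fixes a summand then $V$ is primitive, which gives (c).

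In general, choose one character $\theta$ from each $\Gamma$-orbit of irreducible constituents of $\rho$. Induce a standard model for $\theta$ from $\Gamma_\theta$ to $\Gamma$, take $[\rho,\theta]$ copies, and form the direct sum. Each induced module is the sum of one irreducible model for each conjugate of $\theta$, and $B$ permutes these as it permutes the conjugates. So (a) follows from Proposition~\ref{prop:trace}, while (b) and (c) are inherited.
\end{proof}

\subsection{Tensor induction}
Let $\Gamma$ act transitively on a set $\Omega$, with point stabilisers $\Gamma_i$, and fix a point $1\in\Omega$. Let $W_1$ be a model for $(\Gamma_1,H_1)$ whose groups $E_x$ have order prime to $|\Gamma:H|$. Write the induced module as $\bigoplus_{i\in\Omega}W_i$. Then $W_i$ is a model for $(\Gamma_i,H_i)$, with index set $X_i$ say. The tensor induced module $W^\otimes=\bigotimes_{i\in\Omega}W_i$ is a model for $(\Gamma,H)$ with index set $\prod_iX_i$.

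The Galois twist by an orbit length in the next formula is familiar from the Glauberman correspondence for direct powers; compare \cite{SV}.

\begin{proposition}\label{prop:tensor}
Let $A$ be a coprime subgroup of $\Gamma$ and let $C=\Cen_H(A)$. For $i\in\Omega$ put $m_i=|A:A_i|$, and let $\tau_i$ be the character of $C_i$ given by $\tau_i(c)=\sigma^{A_i}_{W_i}(c^{m_i})$. Then
\[ \sigma^A_{W^\otimes}=\prod_i\tau_i^{\otimes C}, \]
where $i$ runs over representatives of the $(C\times A)$-orbits on $\Omega$, and $\tau_i^{\otimes C}$ is the tensor induced character.
\end{proposition}

\begin{proof}
As $m_i$ is prime to $|C|$, the function $\tau_i$ is a Galois conjugate of a character. By coprimality the stabiliser of $i$ in $C\times A$ is $C_i\times A_i$. So $C_i$ is the stabiliser in $C$ of the $A$-orbit of $i$, and it fixes that orbit pointwise.

For an $A$-orbit $\omega$ put $W_\omega=\bigotimes_{i\in\omega}W_i$, and let $t_\omega$ be the operator $t_A$ on $W_\omega$. Then $t_A=\bigotimes_\omega t_\omega$, and an element $c\in C$ permutes the pairs $(W_\omega,t_\omega)$. A cycle of $c$ through $\omega$ has odd length $\ell$, and it contributes to $\tr(ct_A)$ the factor $\tr(c^\ell t_\omega^\ell)=\tr(c^\ell t_\omega)$. By the formula for a tensor induced character, it suffices to show that
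\begin{equation}\label{eq:oneorbit}
\tr(ct_\omega)=\tau_i(c)\qquad\text{for }i\in\omega\text{ and }c\in C_i.
\end{equation}

Put $m=m_i$. The $A$-fixed summands of $W_\omega$ correspond to the $A_i$-fixed points $x\in X_i$. The element $c$ fixes such a summand if and only if it fixes $x$, that is, if and only if $c^m$ fixes $x$. So we may assume that $W_i$ is elementary, with group $E$.

Identify all the factors of $W_\omega$ with $W_i$ by means of a transversal of $A_i$ in $A$. Write $W_i=V_0\otimes V'$ and $c=c_0\otimes c'$ as in Lemma~\ref{lem:sigma}, with $B=A_i$. By Lemma~\ref{lem:basic}(a), the projective action of $A_i$ on $V_0$ is given by a homomorphism $A_i\to E^{A_i}$, which is trivial by coprimality. Hence
\[ W_\omega=V_0^{\otimes m}\otimes V'^{\otimes m}, \]
where $A$ acts on $V_0^{\otimes m}$ by permuting the factors and $c$ acts as $c_0^{\otimes m}\otimes c'^{\otimes m}$. Accordingly $t_\omega=u\otimes t'^{\otimes m}$, where $u$ is the operator $t_A$ on $V_0^{\otimes m}$. Since $\tr(c't')=1$, we obtain $\tr(ct_\omega)=\tr(c_0^{\otimes m}u)$.

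Let $s$ be any symmetric section for $V_0$. Then $u$ is the parity operator of the section
\[ (e_1,\dots,e_m)\mapsto s(e_1)\otimes\dots\otimes s(e_m) \]
on the group of tuples with sum zero, because this section is fixed by all permutations of the factors. Therefore $u=t_{\langle\pi\rangle}$, where $\pi$ is the cyclic shift of order $m$. Now $V_0^{\otimes m}$ is an elementary model for $(C_i\times\langle\pi\rangle,C_i)$. Applying Proposition~\ref{prop:trace} and (C1) to its character $\hat\chi$ from Notation~\ref{not:hat}, we find a constant $\varepsilon$ such that
\[ \tr(c_0^m)=\tr(c_0^{\otimes m}\pi)=\varepsilon\tr(c_0^{\otimes m}u)\qquad\text{for all }c\in C_i. \]
Since $\tr u=\dim V_0$, the case $c=1$ shows that $\varepsilon=1$. As $\tr(c_0^m)=\tau_i(c)$, this proves \eqref{eq:oneorbit}.
\end{proof}

% ----------------------------------------------------------------
\section{Quasi-primitive symplectic modules}\label{sec:quasi}
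% ----------------------------------------------------------------

In this section and the next, $\Gamma=H\rtimes A$, where $|H|$ is odd and prime to $|A|$. We write $C=\Cen_H(A)$ and $\sigma_V=\sigma^A_V$. The following estimate uses the usual methods for solvable quasi-primitive linear groups, for which see \cite{MW}.

\begin{proposition}\label{prop:estimate}
Suppose that $A$ is a non-abelian simple group and that $[H,A]\neq1$. Let $V$ be an elementary model whose group $E$ is an irreducible $\Gamma$-module. Assume that $H$ is faithful on $E$, and that $E$ is homogeneous for every normal subgroup of $\Gamma$ contained in $H$. Then $\sigma_V\leq\rho_V^\sharp$.
\end{proposition}

\begin{proof}
The group $E$ is a symplectic space over $\F_q$ for an odd prime $q$. Let $F$ be the Fitting subgroup of $H$ and let $Z$ be its centre. Then $q\nmid|F|$, and every abelian characteristic subgroup of $F$ is cyclic. By a theorem of P.~Hall \cite[III.13.10]{Hu}, each Sylow subgroup of $F$ is cyclic or is the central product of a cyclic group and an extraspecial group. So $Z$ is cyclic, and for each prime $r$ the Sylow $r$-subgroup of $F/Z$ is a symplectic space over $\F_r$, of dimension $2k_r$ say. Put $e=\prod_rr^{k_r}$.

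We first show that $e\geq125$. The perfect group $A$ centralises $Z$. If it also centralised $F/Z$, then it would centralise $F$. This would give $[H,A]\leq\Cen_H(F)\leq F$ and $[H,A]=[H,A,A]=1$. Hence $A$ embeds in $\Sp_{2k_r}(r)$ for some prime $r$ dividing $|H|$. The common eigenspaces of an elementary abelian $2$-subgroup of $\Sp_{2k_r}(r)$ are non-degenerate, so there are at most $k_r$ of them.

By the theorems of Feit--Thompson, Burnside and Brauer--Suzuki, $A$ contains a Klein four-group. Together with $-1\notin A$ this generates an elementary abelian group of order $8$. Thus $k_r\geq3$, which suffices if $r\geq5$. If $r=3$ then $3\nmid|A|$, so $A$ is a Suzuki group $\mathrm{Sz}(2^f)$ with $f\geq3$ by the theorem of Thompson and Glauberman \cite{Gl77}. It has an elementary abelian subgroup of order $2^f$ whose non-trivial characters are permuted transitively by its normaliser. Hence $k_3\geq7$. In both cases $e\geq125$.

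Next we compare $|H|$ with $|E|$. The group $Z$ spans a field $K\subseteq\End(E)$. As $E$ is a self-dual $Z$-module, some automorphism of $K$ inverts $Z$. So $|K|=Q^2$, where $|Z|$ divides $Q+1$. Since $Q$ and $|Z|$ are odd, we have $3\leq|Z|\leq(Q+1)/2$, and so $Q\geq5$. Put $n=\dim_KE$, so that $\rho_V(1)=Q^n$. An absolutely irreducible representation of $F$ which is faithful on $Z$ has degree $e$, whence $n\geq e$.

Let $H_0=\Cen_H(Z)$, so that $|H:H_0|\leq|Z|$. An automorphism of $F$ which is trivial on $Z$ and on $F/Z$ is inner, because $|\mathrm{Hom}(F/Z,Z)|\leq|F/Z|$. As $\Cen_H(F)\leq F$, it follows that $H_0/F$ embeds in $\prod_r\Sp_{2k_r}(r)$. Using $|\Sp_{2k}(r)|\leq r^{2k^2+k}$ and $k_r\leq\log_3e$, we obtain
\[ |H_0:Z|\leq\prod_rr^{2k_r^2+3k_r}\leq e^{2\log_3e+3}\leq5^{e/3-2}. \]
For the last inequality, note that at $e=125$ the logarithms to base $5$ of its two sides are less than $36$ and greater than $39$ respectively, and that their difference increases for $e\geq125$. Consequently
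\begin{equation}\label{eq:order}
2|H|\leq2|Z|^2\,5^{e/3-2}\leq Q^2\,5^{e/3-2}\leq Q^{n/3}.
\end{equation}

We now bound fixed spaces. Let $y\in F$ have prime order $r$. If $y\in Z$ then $E^y=0$. Otherwise $y$ is conjugate in $F$ to $yz$ for each of the $r$ elements $z\in Z$ with $z^r=1$. The spaces $E^{yz}$ are eigenspaces of the $K$-linear map $y$ for distinct eigenvalues, and they all have the same size. It follows that $|E^y|\leq|E|^{1/3}$ for every $1\neq y\in F$.

If $g\in\Gamma$ does not centralise $F$, choose $x\in F$ with $y=(g^{-1})^xg\neq1$. Then $y\in F$ and $E^{g^x}\cap E^g\leq E^y$. So $|E^g|^2\leq|E||E^y|$, and hence $|E^g|\leq|E|^{2/3}$. The elements of $H$ which centralise $F$ lie in $Z$, so this bound holds for all $1\neq g\in H$. It also holds for some $g\in A$. By Lemma~\ref{lem:basic}(b),
\[ |\rho_V(h)|\leq Q^{2n/3}\quad(1\neq h\in H)\qquad\text{and}\qquad\sigma_V(1)=|E^A|^{1/2}\leq Q^{2n/3}. \]
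For $\theta\in\Irr_A(H)$, these bounds and \eqref{eq:order} give
\[ [\rho_V,\theta]\geq\theta(1)\Big(\frac{Q^n}{|H|}-Q^{2n/3}\Big)\geq Q^{2n/3}\geq\sigma_V(1)\geq[\sigma_V,\theta^*].\qedhere \]
\end{proof}

% ----------------------------------------------------------------
\section{The inequality for models}\label{sec:ineq}
% ----------------------------------------------------------------

\begin{theorem}\label{thm:models}
Every model $V$ for $(\Gamma,H)$ satisfies $\sigma_V\leq\rho_V^\sharp$.
\end{theorem}

Call a model $V$ \emph{good} if $[\sigma_V,1_C]\leq[\rho_V,1_H]$. For $\theta\in\Irr_A(H)$, let $S_\theta$ be a standard model for the complex conjugate $\bar\theta$. Then
\begin{equation}\label{eq:good}
V\otimes S_\theta\text{ is good}\iff[\sigma_V,\theta^*]\leq[\rho_V,\theta].
\end{equation}
So Theorem~\ref{thm:models} holds for $(\Gamma,H)$ once all its models are good. For the rest of the section we make the following assumption, and derive a contradiction.

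\begin{assumption}\label{ass}
Some model for $(\Gamma,H)$ is not good, and $|\Gamma|=|H||A|$ is minimal subject to this.
\end{assumption}

\begin{lemma}\label{lem:fixed}
A model $V$ is good provided that $V_x$ is good for every $\Gamma$-fixed $x\in X$.
\end{lemma}

\begin{proof}
Let $Y$ be a set of representatives of the $C$-orbits on $X^A$. By Glauberman's lemma its elements lie in distinct $H$-orbits. By \eqref{eq:ind} and Frobenius reciprocity,
\[ [\sigma_V,1_C]=\sum_{x\in Y}[\sigma_{V_x},1_{C_x}]\qquad\text{and}\qquad[\rho_V,1_H]\geq\sum_{x\in Y}[\rho_{V_x},1_{H_x}]. \]
The model $V_x$ for $(H_xA,H_x)$ is good by minimality if $H_x<H$, and by hypothesis if $H_x=H$.
\end{proof}

\begin{lemma}\label{lem:simple}
The group $A$ is non-abelian simple, and $[H,A]\neq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fixed} there is an elementary model $V$ which is not good. If $[H,A]=1$ then $\sigma_V\leq\rho_V$ by Lemma~\ref{lem:sigma}, so we must have $[H,A]\neq1$.

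We use Notation~\ref{not:hat}. For $B\leq A$, Proposition~\ref{prop:trace} shows that $\sigma_V^B$ is the restriction of $\hat\chi^{*B}$ to $\Cen_H(B)$. If $A$ were cyclic, $V$ would therefore be good by (C1) and Lemma~\ref{lem:cyclic}.

Suppose that $B$ is a proper non-trivial normal subgroup of $A$. Take a standard model of $\Cen_{\hat H}(B)\rtimes A/B$ for $\hat\chi^{*B}$, and let $W$ be its restriction to $\Cen_H(B)\rtimes A/B$. Then $\rho_W=\sigma^B_V$, and $\sigma_W^{A/B}=\sigma_V$ by (C2). Minimality, applied to $W$ and to the restriction of $V$ to $HB$, yields
\[ [\sigma_V,1_C]\leq[\sigma^B_V,1_{\Cen_H(B)}]\leq[\rho_V,1_H]. \]
This contradicts the choice of $V$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Let $V$ be an elementary model and let $D$ be a $\Gamma$-invariant isotropic subgroup of $E$, with preimage $\tilde D\leq\mH$. The decomposition of $V$ into the $|D|$ common eigenspaces of $\tilde D$ can be made into a model with the same characters $\rho_V$ and $\sigma_V$.
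\end{lemma}

\begin{proof}
The group $\mH$ permutes the eigenspaces of the abelian group $\tilde D$ transitively, and the stabiliser of each is the preimage of $D^\perp$. This stabiliser acts irreducibly on every eigenspace and defines a Heisenberg system on it, with group $D^\perp/D$. These systems are permuted by $\hat\Gamma$. We thus have two models for $(\hat\Gamma,\hat H)$ affording $\hat\chi$, and Proposition~\ref{prop:trace} applies to both.
\end{proof}

From now on $T$ denotes a minimal normal subgroup of $\Gamma$ contained in $H$. Such subgroups exist as $H\neq1$, and they are elementary abelian. We say that a model is \emph{$T$-trivial} if $T$ acts trivially on $E_x$ for every $\Gamma$-fixed $x$. Standard models are $T$-trivial for every $T$, and a tensor product of $T$-trivial models is $T$-trivial.

\begin{lemma}\label{lem:Ttrivial}
Every $T$-trivial model $V$ is good and satisfies $\sigma_V\leq\rho_V^\sharp$.
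\end{lemma}

\begin{proof}
By \eqref{eq:good} it is enough to prove the first assertion, and by Lemma~\ref{lem:fixed} we may take $V$ to be elementary. Then $T$ acts through $\mH$ by Lemma~\ref{lem:basic}(a). Its image in $E$ is $\Gamma$-invariant and isotropic. By Lemmas~\ref{lem:isotropic} and~\ref{lem:fixed} we may therefore assume that $T$ acts on $V$ by a linear character $\mu$.

If $\mu=1_T$, then $V$ is a model for $(\Gamma/T,H/T)$. Since $C$ maps onto $\Cen_{H/T}(A)$, it is good by minimality. If $\mu\neq1_T$, then $\mu$ is non-trivial on $\Cen_T(A)$, because it is $A$-invariant and $T=\Cen_T(A)\times[T,A]$. As $\sigma_V(zc)=\mu(z)\sigma_V(c)$ for $z\in\Cen_T(A)$ and $c\in C$, we get $[\sigma_V,1_C]=0$.
\end{proof}

\begin{proposition}\label{prop:weil}
Let $V$ be an elementary model such that $E$ is an irreducible $\Gamma$-module and $\Gamma$ fixes a symmetric section $s$ on $E$. Then $\sigma_V\leq\rho_V^\sharp$.
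\end{proposition}

\begin{proof}
If $H$ is not faithful on $E$, choose $T$ in the kernel and apply Lemma~\ref{lem:Ttrivial}. So by Lemma~\ref{lem:simple} and Proposition~\ref{prop:estimate} we may assume that $E$ is not homogeneous for some $N\lhd\Gamma$ with $N\leq H$. Choose $T\leq N$.

A homogeneous $N$-component of $E$ is orthogonal to every component except the one of dual type. Adding each component to the one of dual type, we obtain an orthogonal decomposition of $E$ into $N$-invariant subgroups $E_i$, $i\in\Omega$, which $\Gamma$ permutes transitively. If $|\Omega|=1$, there are exactly two components and $\Gamma$ has a subgroup of index $2$. This is impossible, since $|H|$ is odd and $A$ is perfect. Hence $\Gamma_i<\Gamma$ for all $i$.

Let $V_1$ be the tensor factor of $V$ belonging to $E_1$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:lift}, it can be made into an elementary model for $(\Gamma_1,H_1)$ in which the restriction of $s$ is fixed. Form the tensor induced model $V^\otimes=\bigotimes_iV_i$. Its group is $\Gamma$-isometric to $E$, and it carries a $\Gamma$-fixed symmetric section. Matching this section with $s$ gives a $\Gamma$-equivariant algebra isomorphism $\End(V^\otimes)\cong\End(V)$. It follows that
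\[ V\cong L\otimes V^\otimes \]
as models, for some one dimensional $\Gamma$-module $L$.

Let $W_1$ be a standard model of $(\Gamma_1,H_1)$ for the character $\rho_{V_1}$. By Proposition~\ref{prop:standard}(b) we may form the model $W=L\otimes W^\otimes$. For every $i$ the $H_i$-modules $V_i$ and $W_i$ are isomorphic, so $\rho_W=\rho_V$. As $H_iA_i\leq\Gamma_i<\Gamma$, minimality and Proposition~\ref{prop:standard}(a) give
\[ \sigma^{A_i}_{V_i}\leq\rho_{V_i}^{\sharp A_i}=\sigma^{A_i}_{W_i}\qquad(i\in\Omega). \]
Restriction, Galois conjugation, tensor induction and multiplication all preserve inequalities between characters. So $\sigma_V\leq\sigma_W$ by Proposition~\ref{prop:tensor}.

Finally, suppose that $\Gamma$ fixes an index $(x_i)_{i\in\Omega}$ of $W$. Then $\Gamma_i$ fixes $x_i$. Since $T\leq N$, the group $T$ is an abelian normal subgroup of every $\Gamma_i$, and by Proposition~\ref{prop:standard}(c) it acts by scalars on the summand with this index. Thus $W$ is $T$-trivial, and Lemma~\ref{lem:Ttrivial} gives $\sigma_V\leq\sigma_W\leq\rho_W^\sharp=\rho_V^\sharp$.
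\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Under Assumption~\ref{ass}, let $V$ be a model of least dimension which is not good. By Lemma~\ref{lem:fixed} it is elementary. By Lemmas~\ref{lem:isotropic} and~\ref{lem:fixed}, $E$ has no non-zero $\Gamma$-invariant isotropic subgroup. So $U\cap U^\perp=0$ for every invariant subgroup $U$, and $E$ is an orthogonal sum of irreducible $\Gamma$-modules. Fix $T$ and write
\[ E=E_0\perp E_1\perp\dots\perp E_k, \]
where $T$ is trivial on $E_0$, and where $E_j$ is irreducible with $E_j^T=0$ for $j\geq1$.

Let $j\geq1$. Both $|T|$ and $|E_j|$ are prime powers, and they are coprime because $E_j^T=0$. So $T$ fixes a unique symmetric section on $E_j$, and this section is fixed by $\Gamma$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:lift}, $V$ is a tensor product $V_0\otimes V_1\otimes\dots\otimes V_k$ of elementary models with groups $E_0,\dots,E_k$.

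For $j\geq1$ let $W_j$ be a standard model for $\rho_{V_j}$. Then $\sigma_{V_j}\leq\sigma_{W_j}$ by Proposition~\ref{prop:weil}. The model $W=V_0\otimes W_1\otimes\dots\otimes W_k$ is $T$-trivial, and so it is good by Lemma~\ref{lem:Ttrivial}. Since $\rho_V=\rho_W$ and $\sigma_V\leq\sigma_W$, the model $V$ is good as well. This contradiction proves the theorem.
\end{proof}

% ----------------------------------------------------------------
\section{Proof of Theorem A}\label{sec:main}
% ----------------------------------------------------------------

\begin{theoremA}
Let $A$ act coprimely on $G$ and let $H$ be an $A$-invariant subgroup of $G$. For $\chi_1,\dots,\chi_k\in\Irr_A(G)$ and $\theta\in\Irr_A(H)$ we have
\[ [(\chi_1\cdots\chi_k)_H,\theta]\ \geq\ [(\chi_1^*\cdots\chi_k^*)_{\Cen_H(A)},\theta^*]. \]
\end{theoremA}

\begin{proof}
Suppose that $|G|$ is odd. Take standard models of $(G\rtimes A,G)$ for $\chi_1,\dots,\chi_k$, and let $V$ be the restriction of their tensor product to $H\rtimes A$. Then $\rho_V=(\chi_1\cdots\chi_k)_H$ and $\sigma_V=(\chi_1^*\cdots\chi_k^*)_{\Cen_H(A)}$, so Theorem~\ref{thm:models} gives the inequality.

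If $|G|$ is even, then $A$ has odd order and is solvable. By (C2) and induction on $|A|$ we may assume that $A=\langle a\rangle$ is cyclic. Extend each $\chi_j$ to $G\rtimes A$ and $\bar\theta$ to $H\rtimes A$, and let $\varphi$ be the product of these extensions on $H\rtimes A$. By (C1) there is a root of unity $\varepsilon$ such that $\varphi(ca)=\varepsilon\,\chi_1^*(c)\cdots\chi_k^*(c)\,\overline{\theta^*(c)}$ for all $c\in\Cen_H(A)$. Now apply Lemma~\ref{lem:cyclic}.
\end{proof}

\begin{remark}
By Theorem~A and (C2), the multiplicities do not increase on passing from a subnormal subgroup $B$ of $A$ to $A$ itself. This fails for arbitrary subgroups $B$, whose correspondences were studied by Wolf \cite{W79}. We give an example, without claiming that the phenomenon is new.

Let $\alpha$ and $\alpha'$ be the two irreducible characters of degree $2$ of $S=\mathrm{SL}_2(5)$. Their field of values is $\mathbb{Q}(\sqrt5)$. Let the Frobenius group $A$ of order $23\cdot11$ permute the factors of $G=S^{23}$, let $B\leq A$ have order $11$, and let $\chi=\alpha\times\dots\times\alpha$. Take $H=\Cen_G(A)\cong S$ and $\theta=\alpha'$. By (C1) and (C2), for $c\in H$ we have
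\[ \chi^{*A}(c)=\alpha(c^{23})=\alpha'(c)\qquad\text{and}\qquad\chi^{*B}(c)=\alpha(c)\alpha(c^{11})^2=\alpha(c)^3. \]
The character $\alpha^3$ is the sum of $2\alpha$ and an irreducible character of degree $4$. So the multiplicity of $\theta$ is $0$ for $B$ and $1$ for $A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FW} Z.~Feng and L.~Wu, The Brauer $A(\infty)$ condition and Navarro's conjecture on Brauer characters under coprime actions. arXiv:2609.26441.

\bibitem{Ge} M.~Geck, Green functions and Glauberman degree-divisibility. \emph{Ann. of Math.} 192 (2020), 229--249.

\bibitem{Ger} P.~G\'erardin, Weil representations associated to finite fields. \emph{J. Algebra} 46 (1977), 54--101.

\bibitem{Gl68} G.~Glauberman, Correspondences of characters for relatively prime operator groups. \emph{Canad. J. Math.} 20 (1968), 1465--1488.

\bibitem{Gl77} G.~Glauberman, \emph{Factorizations in local subgroups of finite groups}. CBMS Regional Conference Series in Mathematics 33, American Mathematical Society, 1977.

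\bibitem{Hou} E.~Hou, Character nonvanishing under coprime actions. arXiv:2609.16227.

\bibitem{Ho} R.~Howe, On the character of Weil's representation. \emph{Trans. Amer. Math. Soc.} 177 (1973), 287--298.

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}. Springer, 1967.

\bibitem{Is73} I.~M.~Isaacs, Characters of solvable and symplectic groups. \emph{Amer. J. Math.} 95 (1973), 594--635.

\bibitem{Is76} I.~M.~Isaacs, \emph{Character theory of finite groups}. Academic Press, 1976.

\bibitem{IN} I.~M.~Isaacs and G.~Navarro, Character correspondences and irreducible induction and restriction. \emph{J. Algebra} 140 (1991), 131--140.

\bibitem{MW} O.~Manz and T.~R.~Wolf, \emph{Representations of solvable groups}. London Mathematical Society Lecture Note Series 185, Cambridge University Press, 1993.

\bibitem{N94} G.~Navarro, Some open problems on coprime action and character correspondences. \emph{Bull. London Math. Soc.} 26 (1994), 513--522.

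\bibitem{N23} G.~Navarro, Problems on characters: solvable groups. \emph{Publ. Mat.} 67 (2023), 173--198.

\bibitem{SV} B.~Sp\"ath and C.~Vallejo Rodr\'iguez, Brauer characters and coprime action. \emph{J. Algebra} 457 (2016), 276--311.

\bibitem{W78} T.~R.~Wolf, Character correspondences in solvable groups. \emph{Illinois J. Math.} 22 (1978), 327--340.

\bibitem{W79} T.~R.~Wolf, Character correspondences induced by subgroups of operator groups. \emph{J. Algebra} 57 (1979), 502--521.

\end{thebibliography}

\end{document}
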